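# On the inequality γ > 1 for the planar self-avoiding walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n$ be the number of $n$-step self-avoiding walks on $\mathbb Z^2$ and let $\mu=\lim c_n^{1/n}$. It is conjectured that $c_n\sim An^{\gamma-1}\mu^n$ with $\gamma=43/32$, but the best known lower bound is $c_n\ge\mu^n$. We prove that $c_n/\mu^n$ is unbounded if either the number of bridges or the number of half-plane walks has an exponent, whatever its value. Thus $\gamma>1$ if these exponents exist. We also prove that $c_n/\mu^n\to\infty$ if the two-sided walk of maximal entropy is unique.

## 1. Statement of the problem

Submultiplicativity shows that $a_n:=c_n\mu^{-n}\ge1$ (see [HM]). In five or more dimensions $a_n$ has a finite limit [HS]. In the plane it is predicted to grow like $n^{11/32}$ [N]. The upper bound $\log a_n=O(\sqrt n)$ of [HW] was recently improved on $\mathbb Z^2$ to $\log a_n\le\exp(C\sqrt{\log n})$ by Lu [L]. The lower bound has not been improved. As far as we know, the mean-field value $\gamma=1$ has not been excluded on $\mathbb Z^2$ even under the assumption that all critical exponents exist. This is the problem which we treat here.

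A *path* is a finite self-avoiding nearest neighbor path on $\mathbb Z^2$, up to translation. We write $|\pi|$ for the number of vertices of $\pi$. The *weight* of a set $\mathcal S$ of paths is $w(\mathcal S)=\sum_{\pi\in\mathcal S}\mu^{-|\pi|}$. We use $\|\cdot\|$ for the $\ell_1$-norm, and $c,C$ for constants in $(0,\infty)$ which may change from line to line.

Call one of the two coordinates the *height*. A *half-plane path* is a path whose first vertex has minimal height. It is a *bridge* if in addition its last vertex has maximal height. The numbers of such paths with $n$ vertices are the usual counts $h_n$ and $b_n$ of [MS]. Put
$$N(n)=1+\sum_{k=1}^nb_k\mu^{-k},\qquad H(n)=\sum_{k=1}^nh_k\mu^{-k}.$$
We say that a sequence *has an exponent* if its ratio to some regularly varying sequence is bounded away from $0$ and $\infty$. Both $N$ and $H$ are expected to have exponents, namely $9/16$ and $61/64$.

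We consider two forms of mean-field behavior:
$$\liminf_{n\to\infty}a_n<\infty,\tag{1.1}$$
$$\sum_{k=0}^na_k\le Cn\quad\text{for all }n\ge1.\tag{1.2}$$
Clearly (1.2) implies (1.1). Also, (1.2) is equivalent to the bound $\sum c_nz^n\le C/(1-\mu z)$ for $0\le z<1/\mu$.

A *phase* is the law of a self-avoiding walk $(X_t)_{t\in\mathbb Z}$, $X_0=0$, whose steps form a stationary ergodic sequence of entropy $\log\mu$. Phases exist by the variational principle, because the step sequences of two-sided self-avoiding walks form a subshift of topological entropy $\log\mu$.

**Theorem.**

(a) *If (1.1) holds, then no phase is invariant under the reflections in both coordinate axes.*

(b) *If (1.2) holds, then $\limsup_{n\to\infty}\log N(n)/\log n\ge1/2$.*

(c) *If (1.2) holds, then there are no $a>1/\sqrt5$ and $c>0$ for which*
$$N(m)\ge c\,(m/n)^aN(n)\quad\text{for all }m\ge n\ge1.\tag{1.3}$$

Since $1/\sqrt5<1/2$, parts (b) and (c) leave no room for an exponent.

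**Corollary.** *If $N$ or $H$ has an exponent, then (1.2) fails, so that $c_n/\mu^n$ is unbounded. If moreover $c_n\asymp n^{\gamma-1}\mu^n$, then $\gamma>1$. If there is only one phase, then $c_n/\mu^n\to\infty$.*

We have not been able to show that $c_n/\mu^n$ is unbounded without any assumption. What we prove unconditionally is that boundedness would force every phase to break the lattice symmetry, and would also force both $N$ and $H$ to have no exponent.

Section 2 shows that under (1.1) the past and future of a phase are almost independent and move away from each other. This gives (a). Section 3 shows that in the plane the walk must then travel a distance of about $n^{3/4}$ or more. Section 4 deduces (b) and proves (c).

The idea for (c) is that near its lowest point a walk contains many pieces which can be reflected freely. By (a), the reflected pieces can be recognized. Walks which stop inside such a piece are rare on each scale, but their contributions from all scales have an infinite sum.

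## 2. Properties of a phase

Fix a phase $\mathbb P$. We call $(X_{-s})_{s\ge0}$ the *past* and $(X_t)_{t\ge0}$ the *future*. Let $E_n$ be the entropy of $X[0,n]$. Then
$$n\log\mu\le E_n\le\log c_n.\tag{2.1}$$
The first lemma is a standard entropy estimate (compare [B]).

**Lemma 1.** *If $\mathcal G$ is a set of $n$-step paths with $\mathbb P\{X[0,n]\in\mathcal G\}\ge\eta$, then $\#\mathcal G\ge\mu^n(2a_n)^{-1/\eta}$. Suppose further that (1.2) holds, and that $\mathcal G$ is a set of paths with $\mathbb P\{X[0,k]\in\mathcal G\}\ge\eta$ for all $k\in[n,2n]$. Then the members of $\mathcal G$ with at most $2n$ steps have weight at least $c(\eta)n$.*

*Proof.* Let $p$ be the probability of $\mathcal G$. By (2.1),
$$0\le E_n-n\log\mu\le\log2+p\log(\mu^{-n}\#\mathcal G)+(1-p)\log a_n.$$
This gives the first claim. The second follows because $a_k\le C$ for at least half of the $k\in[n,2n]$. ∎

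For the rest of this section and in Section 3 we assume (1.1).

**Lemma 2.** *For all $k\ge0$ and $\varepsilon>0$ there is an $r$ with the following property. Let $0=t_0\le\dots\le t_k<t_{k+1}=\infty$. Then $X$ can be coupled with a copy $P$ of the past and copies $F^0,\dots,F^k$ of the future, independent of each other, so that with probability at least $1-\varepsilon$ the past of $X$ equals $P$ and*
$$\Big\|X_{t_i+u}-\sum_{l<i}F^l_{t_{l+1}-t_l}-F^i_u\Big\|\le r\qquad(0\le i\le k,\ 0\le u\le t_{i+1}-t_i).$$

By conditioning, the lemma also applies to random times independent of $X$.

*Proof.* The mutual information of past and future is the increasing limit of $2E_n-E_{2n}\le2\log a_n$, and so is finite. Hence their joint law has a density $f$ with respect to the product of the marginals [P].

Let $U$ be uniform on $\{0,\dots,\ell-1\}$ and independent of $X$. The past and the sequence of steps after time $U$ have joint density $\ell^{-1}\sum_{u<\ell}\mathcal L^uf$. Here $\mathcal L$ is the transfer operator of the one-sided shift, acting on the second variable. By the mean ergodic theorem this density tends to $1$ in $L^1$. Choose $\ell$ so that the total variation distance to the product law is at most $\varepsilon/(k+1)$.

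Take independent copies $U_0,\dots,U_k$ of $U$. Let the $i$-th block consist of the first $(t_{i+1}-t_i-\ell)^+$ steps after time $t_i+U_i$. Apply the preceding paragraph at the times $t_k,\dots,t_0$ in turn. This shows that the past and the blocks are within total variation distance $\varepsilon$ of being independent. Extend the independent blocks to copies of the future. The lemma follows with $r=4\ell(k+1)$. ∎

**Lemma 3.** *Let $P,F$ be either the past and future of $X$, or independent copies of them. Then a.s. $\|P_s-F_t\|\to\infty$ as $s+t\to\infty$.*

*Proof.* By Lemma 2 with $k=0$ it suffices to treat the first case. We count local modifications, in the manner of [K].

**Step 1.** Let $A$ be a path and $v\notin A$. Suppose that $v$ has a neighbor on $A$ and a neighbor off $A$, and that no endpoint of $A$ is within distance 2 of $v$. We show that $A$ can be changed in the $3\times3$ square centered at $v$ so as to pass through $v$.

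Let $v_1\in A$ be a neighbor of $v$. One of the two edges of $A$ at $v_1$ leads to a corner $k_1$ of the square. Let $v_2$ be the other neighbor of $v$ adjacent to $k_1$.

- If $v_2\notin A$, replace the edge $v_1k_1$ by $v_1,v,v_2,k_1$.
- If $k_1v_2$ is an edge of $A$, replace $k_1$ by $v$.
- Otherwise $v_2\in A$ is joined by an edge of $A$ to the next corner, and we repeat the argument with $v_2$.

The procedure stops because some neighbor of $v$ is off $A$.

Now let $B$ be a path with at least two vertices, disjoint from $A$. Let $b\in B$ be within distance $r$ of $A$, but farther than $r+2$ from the endpoints of $A$. Apply the move to a vertex $v$ which is adjacent to a point of $A$ closest to $b$, and is closer to $b$ than that point. As long as $A\cap B=\emptyset$, such a $v$ has a neighbor off $A$. After at most $r$ moves we obtain a path $A'$ which meets $B$. It has at most $2r$ extra steps and differs from $A$ only within distance $r+2$ of $b$.

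**Step 2.** Suppose the lemma fails. Then there are $r$ and $\eta>0$ such that, for each $J$ and all large $n$, the following has probability at least $\eta$: for $A=X[-n,0]$ and $B=X[1,n]$ there are at least $J$ vertices $b$ as in Step 1.

Take $n$ along a sequence on which $a_n$ is bounded. Since $a_{2n}\le a_n^2$, Lemma 1 gives at least $cJ\mu^{2n}$ triples $(A,B,b)$. On the other hand, there are at most $C(r)c_n^2\le C\mu^{2n}$ pairs $(A',B)$. Each pair comes from at most $C(r)$ triples, because $b$ and all changes lie within distance $2r+4$ of any point of $A'\cap B$. This is impossible for large $J$. ∎

**Proposition 4.** *The phase $\mathbb P$ is not invariant under both coordinate reflections.*

*Proof.* Suppose it is. Then the steps have mean zero, so each coordinate of the future vanishes infinitely often [A]. Let $P,F$ be independent copies of past and future. Outside any given ball, $F$ contains an arc joining the two axes. The union of the four reflected images of this arc contains a circuit around the ball, and $P$ must meet this circuit.

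Thus a.s. $P$ meets one of the four images of $F$ infinitely often. By invariance, $P\cap F$ is infinite with probability at least $1/4$. This contradicts Lemma 3. ∎

This proves part (a) of the Theorem.

## 3. Behavior of a phase for large times

**Proposition 5.** *For $0<\beta<3/4$, the probability that $\max_{t\le n}\|X_t\|>n^\beta$ does not tend to $0$.*

*Proof.* Assume that it tends to $0$. Steps 1–4 show that on suitable scales the increments of $X$ spread over a full neighborhood of the origin. The use of sums of level sets of the characteristic function goes back to [H]. Step 5 derives a contradiction from planarity.

For $\theta\in\mathbb R^2$ we write $|\theta|$ for the maximum norm, and for $T\subset\mathbb R^2$ we write $|T|$ for the area.

**Step 1.** Put
$$\varphi_t(\theta)=\mathbb Ee^{i\theta\cdot X_t},\qquad D_m(\theta)=\max_{t\le m}\big(\mathbb E|1-e^{i\theta\cdot X_t}|^2\big)^{1/2}.$$
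The function $D_m$ is continuous, even and subadditive. We claim that for each integer $L$ there is a $\delta(L)>0$ such that, for $|\theta|\le\delta(L)$ and all $m$,
$$D_{Lm}(\theta)\le\tfrac14\quad\Longrightarrow\quad\max_{t\le m}|1-\varphi_t(\theta)|\le1/L\ \text{ and }\ D_m(\theta)\le\sqrt{2/L}.\tag{3.1}$$
Indeed, by Lemma 2, $|\varphi_{jt}-\varphi_t^j|\le1/4$ for all $t$ and $j\le L$ when $|\theta|$ is small. Hence $|1-\varphi_t^j|\le1/2$ for $j\le L$ and $t\le m$. Now use $(1-\varphi_t)\sum_{j<L}\varphi_t^j=1-\varphi_t^L$.

Next we show that there is a $\delta_0\in(0,1)$ such that $D_\infty(\theta):=\sup_mD_m(\theta)>1/4$ for $0<|\theta|\le\delta_0$. If not, there are nonzero $\theta_i\to0$ with $D_\infty(\theta_i)\le1/4$. By (3.1), subadditivity and induction, $D_\infty\le1/8$ at every multiple of $\theta_i$ of norm at most $\delta(128)$. Hence $D_\infty\le1/8$ on a segment $\{xu:|x|\le1\}$ with $u\ne0$.

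Averaging over this segment gives $\mathbb P\{|u\cdot X_t|>2\}\le1/64$ for all $t$. But the strip $|u\cdot y|\le2$ contains only $O(n^\beta)$ lattice points of norm at most $n^\beta$. So the expected number of visits of $X[0,n]$ to it is $o(n)$, a contradiction.

For a $\delta\le\delta_0$ to be fixed in Step 2, set
$$T(m)=\{\theta:|\theta|\le\delta,\ D_m(\theta)\le1/4\}.$$
These compact symmetric sets decrease to $\{0\}$. By our assumption $T(m)$ contains a disc of radius $cm^{-\beta}$.

**Step 2.** In this step we choose the scales and prove an $\ell^2$ bound. Fix $b\in(2\beta,3/2)$, and $A>2$ with $2\beta/A<1-2\beta/b$.

There is a probability measure $\kappa$ on $\mathbb Z^2$ whose Fourier transform on $[-\pi,\pi]^2$ vanishes for $|\theta|>\delta$, and which satisfies
$$\kappa(y+v)\le C_0\kappa(y)\quad\text{for }\|v\|\le1/\delta,$$
with an absolute constant $C_0$. One may take $\kappa(y)$ proportional to $\phi(\delta y_1)\phi(\delta y_2)$, where $\phi$ is the convolution of $(1+x^2)^{-1}$ with the Fejér kernel.

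Let $V(m)$ be the infimum of $\|q*\kappa\|_2^2$ over the following measures $q$: the mass of $q$ is at least $1/2$, and $q\le p$, where $p$ is the law of $X_\tau$ for some random time $\tau\in[0,m]$ independent of $X$.

Let $g_m$ be the law of $X$ at a uniform time in $\{1,\dots,2m\}$, and let $\rho=255/256$. Suppose $|\hat g_m(\theta)|\ge\rho$. Then for some $z$ of modulus one, the average of $\mathbb E|e^{i\theta\cdot X_t}-z|^2$ over these times is at most $1/128$. Comparing the times $t$ and $t+u$ for $t,u\le m$, and using stationarity, we get $D_m(\theta)^2\le1/16$. Thus
$$|\hat g_m(\theta)|\le\rho\quad\text{if }|\theta|\le\delta,\ \theta\notin T(m).\tag{3.2}$$

Fix $k$ so that $4C_0^2\rho^{2k}\le K^{-A-1}$, where $K=2k+2$. For $q\le p$ as above,
$$p*p*g_m^{*k}\ \ge\ q*(2p-q)*g_m^{*k},$$
and the right hand side has mass at least $3/4$. By Lemma 2, a vector with the law on the left can be coupled to some $X_{\tau'}$, $\tau'\le Km$, within distance $r$ with probability at least $3/4$. Here $r$ depends on $k$ only, and we now fix $\delta\le\min(\delta_0,1/r)$.

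The coupling yields a measure $q'$, admissible for $V(Km)$, with $q'*\kappa\le C_0\,q*(2p-q)*g_m^{*k}*\kappa$. By Parseval's relation and (3.2),
$$V(Km)\le4C_0^2|T(m)|+K^{-A-1}V(m).\tag{3.3}$$

The sequence $s_j=-\log_K|T(K^j)|$ is nondecreasing and at most $2\beta j+C$. Consider the two nondecreasing sequences
$$\min_{i\ge j}(bi-s_i)\qquad\text{and}\qquad\max_{i\le j}(Ai-s_i).$$
The first increases from $j$ to $j+1$ only if the minimum is attained at $i=j$, and then by at most $b$. Such $j$ therefore have lower density at least $1-2\beta/b$. Similarly, the $j$ for which the maximum is attained at $i=j$ have lower density at least $1-2\beta/A$. Hence there are infinitely many $n=K^j$ with
$$|T(K^in)|\ge K^{-bi}|T(n)|\ \ (i\ge0),\qquad|T(K^{-i}n)|\le K^{Ai}|T(n)|\ \ (0\le i\le j).\tag{3.4}$$
From now on $n\to\infty$ through such values. Iteration of (3.3) gives
$$V(n)\le C|T(n)|.\tag{3.5}$$

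**Step 3.** In this step we find a linear normalization. Let $T$ be a compact symmetric neighborhood of $0$, and let $T^{(k)}$ be its $k$-fold sumset. Let $\theta_1,\theta_2\in T$ span the largest area, so that $T\subset\Pi:=[-1,1]\theta_1+[-1,1]\theta_2$. We claim that for every $k\ge1$,
$$\Pi\subset T^{(5k)}\quad\text{or}\quad|T^{(3k)}|\ge k^3|T|.\tag{3.6}$$

Project onto the torus $\mathbb R^2/(\mathbb Z\theta_1+\mathbb Z\theta_2)$. The image of $T$ has area at least $|T|/4$. By [M], a sum of nonempty compact subsets of a torus is either the whole torus or has measure at least the sum of their measures.

If $T^{(k)}$ projects onto the torus, each point of $\Pi$ differs from a point of $T^{(k)}$ by some $i\theta_1+j\theta_2$ with $|i|,|j|\le2k$. This is the first alternative. Otherwise $T^{(k)}$ contains a set of area at least $k|T|/4$ on which the projection is injective. Its translates by $i\theta_1+j\theta_2$, $|i|,|j|\le k$, are disjoint. This is the second alternative.

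Let $0<\eta\le1/4$ and let $L$ be a large power of $K$. Apply (3.6) to $T=T(Ln)$ with $k=\lfloor\eta\sqrt L/8\rfloor$, and call the parallelogram $\Pi_L$. For large $n$, (3.1) shows that $D_n\le\eta$ on $T^{(5k)}$, and that $T^{(5k)}\subset T(n)$. Since $b<3/2$, (3.4) excludes the second alternative once $L$ is large. Hence
$$T(Ln)\subset\Pi_L\subset T(n),\qquad D_n\le\eta\ \text{ on }\Pi_L.\tag{3.7}$$

Fix such an $L_0$ for $\eta=1/4$. Let $M_n$ be a linear map taking $S=[-1,1]^2$ onto $\Pi_{L_0}$, and write $y^*=M_n^{\mathsf T}y$ for $y\in\mathbb Z^2$. Then $M_n\to0$ and $v_n:=|\det M_n|\asymp|T(n)|$. The set
$$B_R=\{y\in\mathbb Z^2:|y^*|\le R\}$$
has asymptotically $4R^2/v_n$ points.

For $L\ge L_0$ the set $M_n^{-1}\Pi_L$ is convex and symmetric, lies in $2S$, and has area at least $cL^{-b}$. So it contains a disc around $0$ whose radius does not depend on $n$. Since $\eta$ in (3.7) is arbitrary, the vectors $X_t^*$ with $t\le n$ form a tight family. By stationarity so do those with $t\le2L_0n$.

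**Step 4.** Take $q_n\le p_n$ which attain $V(n)$ up to a factor 2, and put $\lambda_n=p_n*p_n*g_{L_0n}$. We show that for each $R$ there are $k\ge1$ and $c>0$ such that, for large $n$ in a subsequence which does not depend on $R$,
$$(q_n*q_n*\lambda_n^{*k}*\kappa*\kappa)(y)\ge cv_n\qquad\text{for all }y\in B_R.\tag{3.8}$$

Pass to a subsequence along which the images of $q_n$, $p_n$ and $g_{L_0n}$ under $y\mapsto y^*$ converge. Let $q$ and $\lambda$ be the resulting limits of $q_n$ and $\lambda_n$. By (3.5) and Fatou's lemma, $q$ has a density in $L^2$. Hence $q*q$ has a continuous density, and $\lambda$ dominates a multiple of Lebesgue measure on some disc. By (3.2), $|\hat\lambda|\le\rho$ outside $S$.

We first prove that
$$\int e^{u\cdot y}\,\lambda(dy)\ge1\quad\text{for all }u\in\mathbb R^2.\tag{3.9}$$
Suppose this fails for $u$, and let $Z_k$ be the random walk with step law $\lambda$. Then $P\{u\cdot Z_k\ge-1\}$ decays exponentially. So $u\cdot Z_k$ spends a uniformly bounded expected time in any unit interval.

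Also, $\lambda$ has a component which is uniform on a small square with one side parallel to $u$. Condition on everything except the coordinates perpendicular to $u$ of the steps drawn from this component. For any unit disc $O$ this gives
$$P\{Z_k\in O\}\le Ck^{-1/2}P\{u\cdot Z_k\in u\cdot O\}+e^{-ck}.$$
Therefore $\bar\lambda_J=J^{-1}\sum_{J\le k<2J}\lambda^{*k}$ gives mass at most $CJ^{-3/2}$ to every unit disc. Majorizing the indicator of $S$ by a product of triangular functions, we obtain
$$\int_S|\widehat{\bar\lambda_J}|^2\le CJ^{-3/2}.$$

On the other hand, (3.1) gives $|1-\hat\lambda_n|\le C/L$ on $T(Ln)$. With $J=\lfloor cL\rfloor$ we thus have $|J^{-1}\sum_{J\le k<2J}\hat\lambda_n^k|\ge1/2$ on $T(Ln)\subset\Pi_{L_0}$. By (3.4), the last integral is at least $cL^{-b}$. This is false for large $L$, and (3.9) follows.

By (3.9), the support of $\lambda$ lies in no closed half-plane bounded by a line through $0$. Restrict $\lambda$ to a large disc, and minimize its Laplace transform over $u$. The minimizers stay bounded as the disc grows, so by (3.9) and Fatou's lemma the minimum tends to $1$.

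The law tilted by the minimizer has mean zero, compact support and an absolutely continuous component. By the local limit theorem [S], its $k$-th convolution power gives mass at least $c/k$ to $y+O$ for large $k$. This holds for any fixed disc $O$, uniformly in $|y|\le R$. Undoing the tilt, we find that the density $f_k$ of $q*q*\lambda^{*k}$ satisfies
$$\inf_{|y|\le R}f_k(y)\ge e^{-o(k)}.$$

Finally, write the left hand side of (3.8) as a Fourier integral. The part outside $\Pi_{L_0}$ is at most $C\rho^kv_n$ in absolute value, by (3.2) and (3.5). The part over $\Pi_{L_0}$ equals $v_n[f_k(y^*)+O(\rho^k)+o(1)]$ as $n\to\infty$, uniformly in $y$. For large $k$ this gives (3.8).

**Step 5.** Let $P,F$ be independent copies of past and future, and put
$$\psi_r(y)=\text{probability that }\operatorname{dist}(P,F+y)\le r.$$
Let $Y$ have law $p_n*p_n*\lambda_n^{*k}*\kappa*\kappa$. It is the sum of a tight vector and a fixed number of independent increments, whose total duration $\tau$ tends to infinity in probability. By Lemma 3, the distance from the past of $X$ to $X[\tau,\infty)$ tends to infinity in probability. So by Lemma 2, $\mathbb E\psi_r(Y)\to0$. By (3.8), for all $r$ and $R$,
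$$\text{the average of }\psi_r\text{ over }B_R\text{ tends to }0.\tag{3.10}$$

Let $\alpha$ be a polygonal curve in general position between nonzero lattice points $y,y'$. Let $\iota(P,\alpha)\in\mathbb Z/2\mathbb Z$ be the parity of the number of its crossings with $P$. If $P$ avoids both $F+y$ and $F+y'$, then
$$\iota(P,\alpha)=\iota(F,-\alpha).\tag{3.11}$$
To see this, interpolate linearly and consider the map $(s,t)\mapsto P_s-F_t$ on $[0,J]^2$. Its image contains neither $y$ nor $y'$. So the image of the boundary has winding number $0$ around both points, and crosses $\alpha$ an even number of times. By Lemma 3, for large $J$ the sides $s=J$ and $t=J$ contribute no crossings. The other two sides give (3.11).

The two members of (3.11) are independent. So if $\psi_0(y),\psi_0(y')\le\eta$, there is a nonrandom value $j(\alpha)$ which each member takes with probability at least $1-4\eta$.

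The two-sided walk $X$ divides the plane into two parts. Let $\sigma(y)\in\mathbb Z/2\mathbb Z$ indicate the part containing $y$. Then $\sigma(y)+\sigma(y')$ is the sum of the crossing parities of $\alpha$ with the past and with the future of $X$. If $\psi_0$ is small at $\pm y$ and $\pm y'$, this sum equals $j(\alpha)+j(-\alpha)$ with probability close to one. When $y'=-y$, the curve $\alpha$ followed by $-\alpha$ winds an odd number of times around $0$, so $j(\alpha)+j(-\alpha)=1$.

By (3.10), there is therefore a nonrandom function $e=e_n$ with the following property. If $y,y'$ are uniform on $B_R$, independent of each other and of $X$, then with probability tending to one both are farther than any fixed $r$ from $X$, and
$$\sigma(y)+\sigma(y')=e(y,y'),\qquad\sigma(y)+\sigma(-y)=1.\tag{3.12}$$
The same holds if, given $X$, the pair $(y,y')$ merely has a bounded density with respect to this uniform law.

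Now take $Y$ as above for $R=1$, and couple it to $X_\tau$ within distance $r$ with probability at least $1-\varepsilon$. Let $y,y'$ be uniform on $B_1$ and independent of everything else. Apply (3.12) to the walk seen from time $\tau$. This shows that $\sigma(Y+y)+\sigma(Y+y')=e(y,y')$ with probability at least $1-\varepsilon-o(1)$.

Since $Y^*$ is tight, (3.12) also applies to the pair $(Y+y,Y+y')$. As $\varepsilon$ is arbitrary, $e(Y+y,Y+y')=e(y,y')$ with probability tending to one. By (3.8) we may replace $Y$ in this statement by an independent uniform point $x$ of $B_1$. Using (3.12) once more, we have with probability tending to one
$$\sigma(x+y)+\sigma(x+y')=\sigma(y)+\sigma(y').$$

Add to this the same relation with $-y$ in place of $y$. We get $\sigma(x+y)+\sigma(x-y)=1$. With $(-y,x)$ in place of $(x,y)$ we get $\sigma(x-y)+\sigma(-x-y)=1$. Hence $\sigma(x+y)=\sigma(-x-y)$ with probability tending to one. This contradicts (3.12) for the point $x+y$. ∎

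## 4. Behavior of $N(n)$ under the mean-field bound

In this section we assume (1.2).

A *cut* of a path is an edge such that all earlier vertices are strictly lower than all later ones. We write $\pi\circ\pi'$ for the concatenation of two paths by one upward edge. An *end* is a half-plane path without cuts. Each half-plane path is uniquely of the form $\alpha\circ\pi$, where $\alpha$ is a possibly empty bridge and $\pi$ is an end. A *rising path* is one whose last vertex has maximal height. The rising paths with at most $n$ vertices have weight $H(n)$.

Each bridge factors uniquely into *irreducible* bridges, that is, bridges without cuts. By Kesten's relation ([K], [MS, Section 4.2]) these have total weight $1$. Let $\xi,\xi_1,\xi_2,\dots$ be independent with this law. Then $N$ is the renewal function of $|\xi|$. Hence $N$ is subadditive, its increments are at most $1$, and
$$E\min(1,|\xi|/t)\le\frac C{N(t)},\qquad P\Big\{\sum_{i\le j}|\xi_i|\le t\Big\}\le Ce^{-cj/N(t)}.\tag{4.1}$$
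The first bound follows from Wald's identity. The second holds because the probability is at most $1/2$ for $j=\lceil2N(t)\rceil$.

Let $I(n)$ be the weight of the ends with at most $n$ vertices.

**Lemma 6.** *We have*
$$I(n)\le C\sqrt{n/N(n)},\qquad H(n)\le C\sqrt{nN(n)},\qquad N(2n)-N(n)\le\frac{CH(2n)^2}n.\tag{4.2}$$
*Moreover, part (b) of the Theorem holds.*

*Proof.* Concatenate a rising path without cuts, a possibly empty bridge, and an end. The result is self-avoiding, and its first and last cuts determine the three parts. So $I(n)^2N(n)\le Cn$ by (1.2). Also $H(n)\le N(n)I(n)$. For the third bound, split a bridge with between $n+1$ and $2n$ vertices at any of its first $n$ vertices.

If (b) fails, then $H(n)=o(n^\beta)$ for some $\beta<3/4$. A path which reaches distance $n^\beta$ from its starting point sets at least $n^\beta/2$ records in one of the four lattice directions. Split it at one of these records. This shows that such paths with at most $2n$ steps have weight at most $Cn^{-\beta}H(2n+1)\,n=o(n)$. By Lemma 1, $\mathbb P\{\max_{t\le n}\|X_t\|>n^\beta\}\to0$, contrary to Proposition 5. ∎

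We now assume (1.3) as well and work towards a contradiction. Necessarily $a\le1$.

As in [HW], split a path at its first lowest vertex into two half-plane paths, and write each as a bridge followed by an end. This gives a *backward bridge* $\alpha$ and a *forward bridge* $\alpha'$. They are *compatible* in the following sense: when both start at $0$ they have no other common vertex, and $\alpha$ has no other vertex of height $0$.

Let $q_j$ be the probability that two independent strings of $j$ irreducible bridges are compatible, and let $Q_j=q_0+\dots+q_j$. Remove from a compatible pair the surplus factors of the bridge which has more of them. This shows that
$$\text{the compatible pairs with }|\alpha|,|\alpha'|\le s\text{ have weight at most }2Q_sN(s).\tag{4.3}$$

**Lemma 7.** *If $\vartheta>(1+a)/(2a)$, then $Q_n=o((\log n)^\vartheta)$.*

*Proof.* It suffices to prove this with $O$ in place of $o$. Put $J=\log n$, fix a small $\eta>0$, and let $J\le j\le n$. Let $t$ and $t'$ be the smallest integers with $N(t)\ge jJ$ and $N(t')\ge jJ^{-\eta}$. By (1.3),
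$$t/t'\le CJ^{(1+\eta)/a}.$$
We split the event defining $q_j$ according to the lengths of the two strings.

Suppose one string has more than $t$ vertices. Then $\sum_i\min(1,|\xi_i|/t)\ge1$ for its factors $\xi_i$. The $i$-th factor is independent of the compatibility of the first $i-1$ factors. By (4.1), this case has probability at most $CQ_j/(jJ)$.

Suppose one string has at most $t'$ vertices. Apply (4.1) to its last $\lceil j/2\rceil$ factors. This case has probability at most $Cq_{\lfloor j/2\rfloor}\exp(-cJ^\eta)\le CQ_j/(jJ)$.

In the remaining case the lengths lie in $(u,2u]$ and $(v,2v]$, for one of $O(\log^2J)$ pairs $u,v\in[t',t]$. Let $p(u,v)$ be the probability of this together with compatibility. Prolong the two strings by arbitrary, possibly empty, bridges with at most $u$ and $v$ vertices. Then split them at one of their first $u$ and first $v$ vertices, respectively.

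The two initial parts together form one path with at most $u+v$ vertices, whose first lowest vertex is the common starting point. The two final parts are rising paths. Since $j$ is fixed, these three paths determine all the choices. Hence
$$p(u,v)\,N(u)N(v)\,uv\le C(u+v)H(3u)H(3v).$$
Subadditivity gives $x/N(x)\le2t/N(t)$ for $x\le t$. Together with (4.2) this yields
$$p(u,v)\le\frac{C(u+v)}{\sqrt{uvN(u)N(v)}}\le\frac{C\sqrt{t/t'}}{\sqrt{N(t)N(t')}}\le\frac Cj\,J^{\frac{1+\eta}{2a}-\frac{1-\eta}2}.$$

For small $\eta$ we conclude that
$$Q_j-Q_{j-1}\le\frac C{jJ}\,(Q_j+J^\vartheta),\qquad J\le j\le n.$$
Since $\sum_{j\le n}1/(jJ)$ is bounded and $Q_{\lceil J\rceil}\le J+2$, it follows that $Q_n\le CJ^\vartheta$. ∎

**Proposition 8.** *The bounds (1.2) and (1.3) cannot both hold with $a>1/\sqrt5$.*

*Proof.* Since $1-a^2<4a^2$, we can fix $\vartheta$ with
$$\vartheta>\frac{1+a}{2a},\qquad\zeta:=\frac{\vartheta(1-a)}{2a}<1.$$

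By Proposition 4 we may choose the height coordinate so that $\mathbb P$ is not invariant under the reflection which preserves height. Hence there is a function $f$ of finitely many consecutive steps, with $|f|\le1$ and $\mathbb Ef>0$, which changes sign under this reflection. Let $A_s(t)$ be $s^{-1}$ times the sum of $f$ over all its possible positions inside $X[t-s,t]$. By the ergodic theorem,
$$A_s(0)\to\mathbb Ef>0\quad\text{a.s.}\tag{4.4}$$
The time reversal of $X$ is also a phase, and we fix such a function for it as well.

Let $J$ be large. Constants below do not depend on $J$. Choose at least $cJ/\log J$ even integers $m\in[e^J,e^{2J}]$, with successive ratios at least $J^{1+\vartheta/a}$. For each of them, let $s=s(m)$ be the largest integer with $N(s)\le J^{-\vartheta}N(m)$. By (1.3),
$$m/s\le CJ^{\vartheta/a}.\tag{4.5}$$

**Step 1.** In this step we find reflected pieces near the lowest point.

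Read the irreducible factors of a bridge from the last one backwards, and close a *block* each time at least $2s$ vertices have been collected. This writes the bridge as an initial part with fewer than $2s$ vertices, followed by blocks. By Kesten's relation the set of all blocks has weight $1$.

Call a block *bad* if $A_s\le0$ at half or more of its last $s$ vertices, and *good* otherwise. This depends on the block only. Of a block and its mirror image, at least one is bad. So the good blocks have weight at most $1/2$, and the finite strings of good blocks have weight at most $2$. For backward bridges we make the same definitions with the function of the reversed phase.

Consider the paths with at most $m$ steps which have no bad block in their forward or backward bridge. By (4.2), (4.3) and Lemma 7, their weight is at most
$$CQ_{2s}N(2s)I(m+1)^2\le CmQ_{2s}J^{-\vartheta}=o(m)\qquad(J\to\infty).$$
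By Lemma 1 there is an $n_m\le m$ for which $X[0,n_m]$ has a bad block with probability at least $1/2$.

We may reverse time and discard half of the scales $m$. Thus we may assume that for each remaining $m$, with probability at least $1/4$, the path $X[0,n_m]$ terminates with a bad block, followed by a string of good blocks and an end.

Let $\mathcal C_m$ be the set of concatenations of a rising path with at most $s$ vertices, a string of good blocks, and an end with at most $m+1$ vertices. By (4.2) and (4.5),
$$w(\mathcal C_m)\le2H(s)I(m+1)\le C\sqrt{sm}\,J^{-\vartheta/2}\le CsJ^\zeta.\tag{4.6}$$
With probability at least $1/4$, there are at least $s/2$ times $t\in[0,n_m]$ with $A_s(t)\le0$ and $X[t,n_m]\in\mathcal C_m$.

**Step 2.** In this step we separate the scales. Define
$$G_m(t)=\{A_{s(m)}(t)\le0,\text{ and }A_{s(m')}(t)>0\text{ for all our scales }m'>m\}.$$
For fixed $t$ these events are disjoint, and they depend only on the $e^{2J}$ steps before $t$.

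For $m'>m$ and $0\le t\le m$, (4.5) gives
$$|A_{s(m')}(t)-A_{s(m')}(0)|\le2m/s(m')\le C/J.$$
By (4.4), the conditions on the larger scales therefore hold simultaneously for all such $t$ and $m'$, with probability tending to one as $J\to\infty$. From Step 1 and stationarity we obtain, for large $J$,
$$\sum_{u=0}^m\mathbb P\{G_m(0),\ X[0,u]\in\mathcal C_m\}\ge s/10.\tag{4.7}$$

**Step 3.** Fix $J$ and let $n$ be large. By (4.7) and the ergodic theorem, the following has probability at least $1/2$. There are at least $ns/20$ pairs $(t,u)$, with $e^{2J}\le t\le n-m$ and $u\le m$, for which $G_m(t)$ holds and $X[t,t+u]\in\mathcal C_m$. By Lemma 1, the paths with at most $2n$ steps which have this many pairs have weight at least $cn$.

Let $W_m$ be the weight of the paths with between $e^{2J}$ and $2n$ steps which satisfy $G_m$ at their final time. Split each of the above paths at $t$ and $t+u$, and bound the weight of the last part by (1.2). This gives
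$$cn\cdot ns\le CW_m\,w(\mathcal C_m)\,n.$$
By (4.6), $W_m\ge cnJ^{-\zeta}$.

The sets of paths counted by the various $W_m$ are disjoint, so $\sum_mW_m\le Cn$ by (1.2). Hence $J^{1-\zeta}/\log J\le C$. This is false for large $J$. ∎

This proves part (c) and completes the proof of the Theorem.

*Proof of the Corollary.* A unique phase is invariant under all lattice symmetries, so the last statement follows from (a).

Now assume (1.2). If $N$ has an exponent, this exponent is at least $1/2$ by (b). Potter's bounds for regularly varying sequences then give (1.3) for every $a<1/2$, which contradicts (c).

If $H$ has an exponent, then so does $G(n)=H(n)^2/n$. By (4.2),
$$cG(n)\le N(n)\le C\sum_{2^i\le2n}G(2^i).$$
By (b) the exponent of $G$ is at least $1/2$, so the last sum is $O(G(n))$. Thus $N$ has an exponent, which we have just excluded.

Finally, if $c_n\asymp n^{\gamma-1}\mu^n$ with $\gamma\le1$, then (1.2) holds. Hence $\gamma>1$ whenever $N$ or $H$ has an exponent. ∎
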